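# A short uniform construction of the exotic differential operators on minimal nilpotent orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkevich and Brylinski constructed fourth-order differential operators of degree −1 on the minimal nilpotent orbits of $\mathfrak{sl}_n$ and $\mathfrak{so}_n$, by a separate coordinate computation in each case. We give a short proof of their theorem, including uniqueness and the explicit formulas. Existence follows from evaluating the operator at a single point, where invariance leaves only two coefficients to consider. The eigenvalue polynomial is then read off from Weyl's dimension formula. The same proof covers the five exceptional Lie algebras, as they conjectured.

## 1. Introduction

### 1.1. Notation

Let $\mathfrak g$ be a complex simple Lie algebra not isomorphic to any $\mathfrak{sp}_{2n}$, $n\ge1$, and let $G$ be its adjoint group. Let $e,h,f$ be an $\mathfrak{sl}_2$-triple for the highest root $\psi$. Normalize the invariant form by $(e,f)=1$, so that $(h,h)=(\psi,\psi)=2$. The eigenspaces of $\operatorname{ad}h$ give

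$$\mathfrak g=\mathbb Cf\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathbb Ce,\qquad \dim\mathfrak g_{\pm1}=2m .$$

The minimal nilpotent orbit is $\mathcal O=Ge$. Its ring of regular functions $R=\bigoplus_{k\ge0}R_k$ is graded by the Euler vector field $E$. Let $\mathcal D_{-1}$ be the space of algebraic differential operators on $\mathcal O$ that lower degree by one.

For $x\in\mathfrak g$, let $\ell_x\in R_1$ be the function $z\mapsto(x,z)$. Let $\eta^x$ be the vector field with flow $\exp(-s\operatorname{ad}x)$, so that $\eta^x\ell_y=\ell_{[x,y]}$. On the open set $U=\{\ell_f\ne0\}\subset\mathcal O$ put

$$\Delta^v=\eta^v-\frac{\ell_v}{\ell_f}\,\eta^f\qquad(v\in\mathfrak g_{-1}).$$

Write $\Theta^v,\Phi,\lambda$ for the principal symbols of $\Delta^v,\eta^f,E$.

Define quartic forms $P$ on $\mathfrak g_1$ and $P_-$ on $\mathfrak g_{-1}$ by

$$\tfrac1{24}(\operatorname{ad}u)^4f=P(u)\,e,\qquad \tfrac1{24}(\operatorname{ad}v)^4e=P_-(v)\,f .$$

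Since $\mathfrak g_1^*=\mathfrak g_{-1}$, we may view $P$ as an element of $S^4\mathfrak g_{-1}$. Write it as a sum of fourth powers, $P(u)=\sum_j(u,v_j)^4$, and set

$$P(\Delta)=\sum_j(\Delta^{v_j})^4,\qquad P(\Theta)=\sum_j(\Theta^{v_j})^4 .$$

Thus $P(\Delta)$ is the total symmetrization of $P$ in the fields $\Delta^v$, and it does not depend on the choice of the $v_j$. The symbol to be quantized is

$$r_0=\frac1{\ell_f}\Bigl(P(\Theta)-\frac14\lambda^2\Phi^2\Bigr).$$

The appendix matches these conventions with those of [AB1].

Finally, define $a$ and $b$ by the following table. In every case $a+b=m/2$. We regard $\mathfrak{so}_6$ as $\mathfrak{sl}_4$.

| $\mathfrak g$ | $\mathfrak{sl}_{m+2}$ | $\mathfrak{so}_{m+4}$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $m$ | $\ge1$ | $\ge3$ | $2$ | $7$ | $10$ | $16$ | $28$ |
| $a$ | $0$ | $1$ | $1/3$ | $3/2$ | $2$ | $3$ | $5$ |
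| $b$ | $m/2$ | $m/2-1$ | $2/3$ | $2$ | $3$ | $5$ | $9$ |

### 1.2. The theorem

**Theorem.** *There is a unique differential operator $D_0$ on $\mathcal O$ such that*

1. *$D_0$ has order $4$ and principal symbol $r_0$;*
2. *$D_0$ is a lowest weight vector in a copy of the adjoint representation;*
3. *$D_0\in\mathcal D_{-1}$.*

*On $U$ it is given by*

$$D_0=\frac1{\ell_f}\Bigl(P(\Delta)-\frac14\,q(E)\,(\eta^f)^2\Bigr),\tag{1}$$

*and for all $y\in\mathcal O$ and $k\ge0$ it satisfies*

$$D_0\,\ell_y^k=\gamma(k)\,(f,y)\,\ell_y^{k-1}.\tag{2}$$

*Here*

$$\gamma(k)=k(k+a)(k+b)\Bigl(k+\frac{m-1}2\Bigr),\qquad q(k)=\Bigl(k+\frac m2\Bigr)^2+ab+\frac m4 .\tag{3}$$

*In particular $D_0\ell_e^k=\gamma(k)\ell_e^{k-1}$, and $\gamma$ is a monic quartic with non-negative coefficients.*

### 1.3. Previous work

For classical $\mathfrak g$ this is the main theorem of Astashkevich and Brylinski [AB1, Theorem 3.2.3]. They conjectured the exceptional cases at the end of §3.3 of that paper. Their proof writes out the quartic for $\mathfrak{sl}_n$ and for $\mathfrak{so}_n$, applies a fourth-order operator to $\ell_e^k$ in coordinates, and then finds that a suitable $q$ exists. It takes from a companion paper both a coordinate formula for $\ell_e$ and the classification of symbols that gives uniqueness.

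Three later lines of work are relevant.

- Levasseur and Stafford [LS] gave a conceptual construction for $\mathfrak{sl}_n$, as part of a description of the whole ring of differential operators on that orbit. No corresponding formulas were known for $\mathfrak{so}_n$ at the time of [AB2, §7].
- Hsu [H1, Theorem 7.8], [H2, §2] constructs lowering operators on Braverman–Kazhdan spaces for groups not of type $E$ or $F$. These spaces include $\mathcal O$ for $\mathfrak{so}_n$ ($n\ge7$) and $G_2$. The construction rests on the archimedean theory of Schwartz spaces and Fourier transforms on these varieties.
- Frahm, Weiske and Zhang [FWZ, Theorem 5.1] prove a Bernstein–Sato identity on the Heisenberg nilradical of a Hermitian Lie group, including types $E_6$ and $E_7$. The case $y=e$ of (2) is an identity of this kind. They obtain it by explicitly computing the action of the quartic operator on powers of the kernel. For related operators see [BKZ].

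### 1.4. What is new

The fields $\Delta^v$, the symbol $r_0$ and the shape of the ansatz (1) are due to [AB1]. So is the idea of extending an operator from $U$ by showing that it preserves $R$. The new points are the following.

- **Existence (§3).** Rather than apply the operator to the fixed function $\ell_e^k$ at a variable point, we apply it to a variable function $\ell_y^k$ at the fixed point $e$. The result is an invariant polynomial of weight four in the coordinates of $y$, and such polynomials form a two-dimensional space. The correction $q$, called mysterious in [AB1], exists because a polynomial vanishing at $0$ and $1$ is divisible by $k(k-1)$.
- **Uniqueness (§4).** It follows from the fact that $\lambda$ does not divide $r_0$. No classification of symbols is needed.
- **The formula for $\gamma$ (§5).** It follows from $\operatorname{tr}XY=\operatorname{tr}YX$ and Weyl's dimension formula, together with one elementary constant in type $A$.

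The proof covers all the exceptional types, so it establishes the conjecture of [AB1]. I know of no earlier treatment of $F_4$ or $E_8$. No result from the papers in §1.3 is used.

## 2. Preliminaries

Let $N=\exp\operatorname{ad}(\mathfrak g_{-1}\oplus\mathbb Cf)$. This group fixes $f$. Besides Weyl's dimension formula, we use three standard facts.

**(F1)** $R$ is the coordinate ring of the closure $\mathcal O\cup\{0\}$, and $R_k$ is an irreducible $G$-module with highest weight vector $\ell_e^k$ [VP]. Hence the powers $\ell_y^k$, $y\in\mathcal O$, span $R_k$. A differential operator on $\mathcal O$ or $U$ is determined by its action on $R$.

**(F2)** We have $T_e\mathcal O=[\mathfrak g,e]=\mathbb Ce\oplus\mathfrak g_1\oplus\mathbb Ch$. So $E$, $\eta^f$ and the $\eta^v$, with $v$ running through a basis of $\mathfrak g_{-1}$, give a basis of $T_e\mathcal O$. In particular $\mathbb C^*Ne$ is dense in $\mathcal O$. Symmetrically, so is $\mathbb C^*\exp\operatorname{ad}(\mathfrak g_1\oplus\mathbb Ce)f$.

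**(F3)** The connected subgroup $G_0\subset G$ with Lie algebra $\mathfrak g_0$ has a dense orbit in $\mathfrak g_1$. This is Vinberg's theorem, valid for any $\mathbb Z$-graded semisimple Lie algebra [K, §X.3].

Also, if $T$ is a differential operator and $\varphi(z)=1$, then $(T\varphi^k)(z)$ is a polynomial in $k$, by the Leibniz rule.

**Example.** In $\mathfrak{sl}_{m+2}$ with the trace form, take the matrix units $e=e_{0,m+1}$ and $f=e_{m+1,0}$. For $u=\sum_{i=1}^m(u_ie_{0i}+u_i'e_{i,m+1})$ we have $u^2=(\sum u_iu_i')\,e$ and $u^3=0$. So $(\operatorname{ad}u)^4f=6u^2fu^2$. This and its transpose give

$$P=\tfrac14\Bigl(\sum u_iu_i'\Bigr)^2,\qquad P_-=\tfrac14\Bigl(\sum w_iw_i'\Bigr)^2,\tag{4}$$

where $w_i,w_i'$ are the dual coordinates on $\mathfrak g_{-1}$.

Let $M$ be the group of all automorphisms of $\mathfrak g$, inner or not, that fix $e,h,f$. It preserves $\mathcal O$, the invariant form and $P$.

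**Lemma 1.** *The form $P$ is non-zero and spans the $M$-invariant quartic forms on $\mathfrak g_1$. There is no non-zero $M$-invariant quadratic form on $\mathfrak g_1$.*

*Proof.* Since $\mathfrak g$ is not symplectic, the extended Dynkin diagram shows that some long simple root $\alpha$ occurs in $\mathfrak g_1$. The root spaces for $\pm\alpha$ and $\pm(\psi-\alpha)$ generate a copy of $\mathfrak{sl}_3$ containing $e$ and $f$. So $P\neq0$ by (4).

We have $\mathfrak g_0=\operatorname{Lie}M\oplus\mathbb Ch$, and $h$ acts on $\mathfrak g_1$ as a scalar. So if $Q$ is an $M$-invariant quartic, the rational function $Q/P$ is $G_0$-invariant. It is constant by (F3).

Let $u_\alpha$ be the coordinates on $\mathfrak g_1$ given by root vectors $X_\alpha$. An $M$-invariant quadratic form is invariant under the subtorus $(\ker\psi)^\circ\subset M$. It is therefore a combination of the monomials $u_\alpha u_{\psi-\alpha}$. Let $\theta$ be an automorphism acting as $-1$ on the Cartan subalgebra, normalized so that $e\mapsto-f$ and $f\mapsto-e$. The automorphism

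$$\iota=\exp(\operatorname{ad}e)\exp(-\operatorname{ad}f)\exp(\operatorname{ad}e)$$

has the same effect on $e$ and $f$, and it induces the reflection in $\psi$. Thus $\iota\theta$ lies in $M$ and sends $X_\alpha\mapsto cX_{\psi-\alpha}$ and $X_{\psi-\alpha}\mapsto c'X_\alpha$ for some scalars $c,c'$. It fixes the non-zero vector $[X_\alpha,X_{\psi-\alpha}]\in\mathbb Ce$, so $cc'=-1$. Hence $\iota\theta$ negates every monomial $u_\alpha u_{\psi-\alpha}$. ∎

## 3. Existence

Put $\kappa=24\sum_jP_-(v_j)$. Equivalently, $\kappa=P(\partial)P_-$, where $P(\partial)=\sum_j\partial_{v_j}^4$.

**Proposition 2.** *There is a monic quadratic polynomial $q$ such that the operator (1) satisfies (2) on $U$, with*

$$\gamma(k)=k\Bigl(\kappa+\bigl(k-\tfrac12\bigr)q(k)\Bigr).\tag{5}$$

From now on $q$ and $\gamma$ denote these polynomials. We identify them with (3) in §5.

*Proof.* **Step 1: evaluation at $e$.** For $u\in\mathfrak g_1$ and $t\in\mathbb C$ put

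$$y=\exp\operatorname{ad}(u+te)\,f=\exp(\operatorname{ad}u)\,(f+th-t^2e).$$

Since $(\operatorname{ad}u)^2h=0$, we have

$$(y,e)=1,\qquad (y,h)=2t,\qquad (y,f)=P(u)-t^2 .\tag{6}$$

Let $v\in\mathfrak g_{-1}$. The function $\ell_v$ vanishes on the curve $s\mapsto\exp(-s\operatorname{ad}v)e$. So this integral curve of $\eta^v$ is also an integral curve of $\Delta^v$. Replacing $s$ by $-s$ does not change a fourth derivative at $0$, so

$$F_k(u,t):=\bigl(P(\Delta)\ell_y^k\bigr)(e)=\sum_j\frac{d^4}{ds^4}\Big|_{s=0}\bigl(y,\exp(s\operatorname{ad}v_j)e\bigr)^k .\tag{7}$$

Give $u$ weight $1$ and $t$ weight $2$. The component of $y$ of $\operatorname{ad}h$-eigenvalue $i-2$ has weight $i$. Hence the coefficient of $s^i$ has weight $i$ in the expansion

$$\bigl(y,\exp(s\operatorname{ad}v)e\bigr)=1-(u,v)\,s+(\cdots)\,s^2+(\cdots)\,s^3+P_-(v)\,(y,f)\,s^4 .\tag{8}$$

Here we used $([u,f],[v,e])=-(u,v)$. It follows that $F_k$ is a polynomial of weight $4$ in $(u,t)$. It is $M$-invariant, because $P(\Delta)$ and $e$ are. By Lemma 1,

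$$F_k=A(k)\,P(u)+B(k)\,t^2$$

for some scalars $A(k)$ and $B(k)$.

**Step 2: the two coefficients.** We read off three facts from (7) and (8).

- By the binomial theorem, $F_k$ is a polynomial in $k$ with leading term $k^4\sum_j(u,v_j)^4=k^4P(u)$. So $A$ is a monic quartic.
- We have $F_0=0$ and $F_1=\kappa\,(y,f)$. So $A(0)=0$ and $A(1)=\kappa$.
- For $u=0$ we have $y=f+th-t^2e$. As $(\operatorname{ad}v)^2h=0$, the expression (8) is then $1-t^2P_-(v)s^4$. So $B(k)=-\kappa k$.

Thus $A(k)-\kappa k$ is a monic quartic vanishing at $0$ and $1$. **Define** the monic quadratic $q$ by

$$A(k)-\kappa k=k(k-1)\,q(k).$$

By (6),

$$F_k=\kappa k\,(y,f)+k(k-1)\,q(k)\,P(u).\tag{9}$$

On the other hand, $\exp(-s\operatorname{ad}f)e=e+sh-s^2f$. By (6) again,

$$\tfrac14\bigl((\eta^f)^2\ell_y^k\bigr)(e)=\tfrac14\frac{d^2}{ds^2}\Big|_{s=0}\bigl(1+2ts-(y,f)s^2\bigr)^k=-\tfrac k2\,(y,f)+k(k-1)\,t^2 .\tag{10}$$

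Subtract $q(k)$ times (10) from (9). Since $P(u)-t^2=(y,f)$ and $\ell_f(e)=1$, we obtain

$$(D_0\ell_y^k)(e)=\Bigl(\kappa k+\tfrac k2\,q(k)+k(k-1)\,q(k)\Bigr)(y,f)=\gamma(k)\,(y,f).$$

As $\ell_y(e)=1$, this is (2) at the point $e$ for these $y$. Both sides of (2) are homogeneous of degree $k$ in $y$. So by (F2), equation (2) holds at $e$ for every $y\in\mathcal O$.

**Step 3: the other points.** For $x\in\mathfrak g_{-1}\oplus\mathbb Cf$ we have $[x,f]=0$ and $[x,v]\in\mathbb Cf$. Hence

$$[\eta^x,\Delta^v]=\eta^{[x,v]}-\frac{\ell_{[x,v]}}{\ell_f}\,\eta^f=0 .$$

So $D_0$ commutes with $N$. For $n\in N$ this gives

$$(D_0\ell_y^k)(ne)=(D_0\ell_{n^{-1}y}^k)(e)=\gamma(k)\,(f,y)\,(y,ne)^{k-1}.$$

Both sides of (2) are homogeneous functions of degree $k-1$ on $U$, and $\mathbb C^*Ne$ is dense. So (2) holds on $U$. ∎

We now check the three conditions of the theorem. By (2) and (F1), $D_0$ maps $R_k$ into $R_{k-1}$ and kills the constants. Its five-fold commutators with elements of $R$ vanish. So it is a differential operator on $\operatorname{Spec}R$, and hence on $\mathcal O$. This gives condition 3.

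By (F2), the functions $\lambda$, $\Phi$ and $\Theta^v$, with $v$ in a basis of $\mathfrak g_{-1}$, are linear coordinates on $T_e^*\mathcal O$. So $r_0\neq0$. Since $q$ is a monic quadratic, condition 1 follows from (1).

For $g\in G$, the operator $gD_0g^{-1}$ satisfies (2) with $f$ replaced by $gf$. The vectors $gf$ span $\mathfrak g$. So for each $x\in\mathfrak g$ there is an operator $D_x\in\mathcal D_{-1}$ with

$$D_x\,\ell_y^k=\gamma(k)\,(x,y)\,\ell_y^{k-1}\qquad(y\in\mathcal O,\ k\ge0).\tag{11}$$

By (F1) this formula determines $D_x$. Therefore $x\mapsto D_x$ is linear and $G$-equivariant. It sends the lowest weight vector $f$ to $D_0\ne0$, which is condition 2.

## 4. Uniqueness

**Proposition 3.** *Every $G$-equivariant linear map $\mathfrak g\to\mathcal D_{-1}$ has the form $x\mapsto D_x\,p(E)$ for a polynomial $p$.*

*Proof.* Let $T$ be the image of $f$. It suffices to show that $T=D_0\,p(E)$.

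The operator $T$ commutes with $N$. By (F1) and (F2), the $N$-translates of $\ell_e^k$ span $R_k$. So an operator commuting with $N$ is determined by its values on the functions $\ell_e^k$.

The function $T\ell_e^k\in R_{k-1}$ has $h$-weight $2k-2$. Since $R_{k-1}$ is a quotient of $S^{k-1}\mathfrak g$, that weight space is $\mathbb C\ell_e^{k-1}$. Hence $T\ell_e^k=\tau(k)\ell_e^{k-1}$, where $\tau(k)=(T\ell_e^k)(f)$ is a polynomial in $k$.

Divide $\tau$ by the monic quartic $\gamma$, with quotient $p$, and replace $T$ by $T-D_0\,p(E)$. We may then assume $\deg\tau\le3$, and we must show that $\tau=0$. Comparing values on the $\ell_e^k$ gives

$$T\,\gamma(E)=D_0\,\tau(E).$$

If $\tau\ne0$, taking principal symbols shows that $\lambda^4$ divides $r_0\lambda^{\deg\tau}$. So $\lambda$ divides $r_0$. But on the hyperplane $\lambda=0$ of $T_e^*\mathcal O$, the function $r_0$ equals $P(\Theta)$, which is non-zero by Lemma 1. Hence $\tau=0$, and so $T=0$. ∎

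An operator satisfying conditions 2 and 3 is therefore $D_0\,p(E)$ for some $p$. Condition 1 forces $p=1$.

## 5. The polynomials $\gamma$ and $q$

Let $d_k=\dim R_k$, and let $(z_i)$ and $(z^i)$ be dual bases of $\mathfrak g$. By (11), the operator $\sum_i\ell_{z^i}D_{z_i}$ acts on $R_k$ as the scalar $\gamma(k)$.

The operator $Z=\sum_iD_{z_i}\circ\ell_{z^i}$ is $G$-invariant, so it acts on $R_k$ as a scalar $\delta(k)$. This scalar equals $(Z\ell_f^k)(e)$, so it is a polynomial in $k$. The identity $\operatorname{tr}XY=\operatorname{tr}YX$, applied to the maps between $R_k$ and $R_{k-1}$, gives

$$\gamma(k)\,d_k=\delta(k-1)\,d_{k-1}\qquad(k\ge1).$$

Therefore **the reduced denominator of the rational function $d_k/d_{k-1}$ divides $\gamma(k)$.**

Let $\rho$ be half the sum of the positive roots, so that $(\rho,\psi)=m+1$. Weyl's dimension formula gives

$$d_k=\text{const}\cdot\Bigl(k+\frac{m+1}2\Bigr)\prod_{\alpha}\bigl(k+(\rho,\alpha)\bigr),$$

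where $\alpha$ runs over the $2m$ roots occurring in $\mathfrak g_1$. Write $[c,c']$ for the string $c,c+1,\dots,c'$, which is empty if $c'=c-1$. For $\mathfrak g\ne G_2$, the root tables [B] show that the numbers $(\rho,\alpha)$, with multiplicity, form the three strings

$$[1,m],\qquad[1+a,\,m-a],\qquad[1+b,\,m-b].$$

For example, for $\mathfrak{sl}_{m+2}$ they are $1,\dots,m$, each taken twice. For $\mathfrak{so}_{m+4}$ the roots are $\varepsilon_i\pm\varepsilon_j$ with $i\le2<j$, together with $\varepsilon_1,\varepsilon_2$ if $m$ is odd. Those involving $\varepsilon_1$ give $[2,m]$ and $\frac m2+1$. Those involving $\varepsilon_2$ give $[1,m-1]$ and $\frac m2$. For $G_2$ the numbers are $1,\frac43,\frac53,2$.

In every case the quotient telescopes to

$$\frac{d_k}{d_{k-1}}=\frac{(k+m)(k+m-a)(k+m-b)\bigl(k+\frac{m+1}2\bigr)}{k\,(k+a)(k+b)\bigl(k+\frac{m-1}2\bigr)} .\tag{12}$$

This is the universal dimension formula of Landsberg and Manivel [LM], with Vogel parameters $(-2,\,2a+2,\,2b+2)$.

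**Outside type $A$**, the numbers $0,a,b,\frac{m-1}2$ are all less than $\frac m2$, while the four constants in the numerator are greater than $\frac m2$. So nothing cancels in (12). The monic quartic $\gamma$ must therefore equal the denominator, as claimed in (3).

**In type $A$**, only the factor $k+\frac m2$ cancels. So $\gamma(k)=k^2(k+\frac{m-1}2)(k+c)$ for some $c$. Setting $k=\frac12$ in (5) gives

$$\kappa=2\gamma(\tfrac12)=\frac{m(1+2c)}8.$$

On the other hand, (4) gives

$$\kappa=P(\partial)P_-=\frac1{16}\Bigl(\sum\partial_{w_i}\partial_{w_i'}\Bigr)^2\Bigl(\sum w_iw_i'\Bigr)^2=\frac{m(m+1)}8,$$

because $\sum\partial_{w_i}\partial_{w_i'}$ sends $(\sum w_iw_i')^j$ to $j(j+m-1)(\sum w_iw_i')^{j-1}$. Hence $c=\frac m2$, as claimed.

Finally, (5) says that $q(k)$ is the quotient of $\gamma(k)/k$ on division by $k-\frac12$. Since $a+b=\frac m2$, this quotient is $(k+\frac m2)^2+ab+\frac m4$. This completes the proof of the theorem. ∎

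For $\mathfrak{sl}_{m+2}$ and $\mathfrak{so}_{m+4}$, our $\gamma(k)$ is the polynomial $\alpha_k$, respectively $\beta_k$, of [AB1, §4]. Our $q$ differs from theirs by a constant because they order the factors of $P(\Delta)$ differently. The operators agree by uniqueness.

## 6. The corollaries

Formula (11) also gives the consequences drawn in [AB1, §3.2], now for all non-symplectic $\mathfrak g$.

Let $\sigma$ be the conjugation of $\mathfrak g$ with respect to a compact real form, and put $z^*=-\sigma(z)$. Then $*$ preserves $\mathcal O$, and $(y,z^*)$ is a positive definite Hermitian form. For $\chi\in R$ put $\bar\chi(z)=\overline{\chi(z^*)}$, so that $\overline{\ell_z}=\ell_{z^*}$.

**Corollary.** *The assignment $\ell_x\mapsto D_x$ extends to a $G$-equivariant isomorphism $\varphi\mapsto D_\varphi$ from $R$ onto a maximal commutative subalgebra $\mathcal A$ of the ring of differential operators on $\mathcal O$. The formula*

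$$(\varphi\mid\chi)=\text{constant term of }D_{\bar\chi}\varphi$$

*defines a positive definite Hermitian form on $R$, invariant under the compact form of $G$. It is the unique Hermitian form with $(1\mid1)=1$ for which multiplication by $\chi$ is adjoint to $D_{\bar\chi}$ for all $\chi$.*

*Proof.* Iterating (11) gives

$$D_{x_1}\cdots D_{x_j}\,\ell_y^k=\gamma(k)\cdots\gamma(k-j+1)\,(x_1,y)\cdots(x_j,y)\,\ell_y^{k-j}.$$

So the $D_x$ commute. Since $\gamma(k)>0$ for $k\ge1$, a homogeneous polynomial in the $D_x$ vanishes exactly when the same polynomial in the $\ell_x$ vanishes on $\mathcal O$. This gives the isomorphism.

Adjointness, invariance and uniqueness of the form are immediate from its definition. Distinct $R_k$ are orthogonal, and

$$(\ell_y^k\mid\ell_z^k)=\gamma(1)\cdots\gamma(k)\,(y,z^*)^k .$$

So the form is Hermitian. For $\varphi=\sum c_i\ell_{y_i}^k\neq0$ we get

$$(\varphi\mid\varphi)=\gamma(1)\cdots\gamma(k)\,\Bigl\|\sum c_i\,y_i^{\otimes k}\Bigr\|^2>0 .$$

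If a differential operator commutes with $\mathcal A$, so does each of its Euler-homogeneous components $T$. As the $R_k$ are finite-dimensional, $T$ has an adjoint on $R$. This adjoint commutes with all multiplications, so it is multiplication by some $\chi$. Thus $T=D_{\bar\chi}\in\mathcal A$. ∎

## Appendix: comparison of conventions

In [AB1] the elements $e,f$ are called $x_\psi,x_0$, and the invariant form is half of ours. Their functions $f_\psi,f_0$ are therefore $\frac12\ell_e,\frac12\ell_f$. This rescaling multiplies $r_0$ and $D_0$ by $2$ and leaves $\Delta^v$ and $\gamma$ unchanged.

They write the quartic term of $r_0$ using a basis $x_i,x_i'$ of $\mathfrak g_{-1}$ with $[x_i',x_j]=\delta_{ij}f$ and $[x_i,x_j]=[x_i',x_j']=0$. They express $P_-(w)$ in the coordinates $w=\sum(w_ix_i+w_i'x_i')$ and substitute $\Theta^{x_i},\Theta^{x_i'}$ for $w_i,w_i'$.

To compare this with our definition, let $u\in\mathfrak g_1$ and $w=[u,f]=\pm\iota(u)$. Applying $\iota$ to the definition of $P$ gives $P(u)=P_-(w)$. Also $(u,v)=([v,w],e)$ for $v\in\mathfrak g_{-1}$, so $w_i=(u,x_i')$ and $w_i'=-(u,x_i)$. Hence

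$$P(\Theta)=P_-\bigl(\Theta^{x_1'},-\Theta^{x_1},\dots,\Theta^{x_m'},-\Theta^{x_m}\bigr).$$

In the bases of [AB1, §§4.2–4.3], the quartic is invariant under the simultaneous substitution $(w_i,w_i')\mapsto(w_i',-w_i)$. So our $P(\Theta)$ is the quartic term of their $r_0$.

## References

[AB1] A. Astashkevich and R. Brylinski, *Exotic differential operators on complex minimal nilpotent orbits*, in Advances in Geometry, Progr. Math. 172, Birkhäuser, 1999; arXiv:q-alg/9711023.

[AB2] A. Astashkevich and R. Brylinski, *Non-local equivariant star product on the minimal nilpotent orbit*, Adv. Math. 171 (2002); arXiv:math/0010257.

[BKZ] L. Barchini, A. C. Kable and R. Zierau, *Conformally invariant systems of differential equations and prehomogeneous vector spaces of Heisenberg parabolic type*, Publ. RIMS 44 (2008), 749–835.

[B] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6, Planches I–IX, Hermann, 1968.

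[FWZ] J. Frahm, C. Weiske and G. Zhang, *Heisenberg parabolically induced representations of Hermitian Lie groups, Part I*, arXiv:2209.04273.

[H1] C.-H. Hsu, *Asymptotics of Schwartz functions*, arXiv:2112.02403.

[H2] C.-H. Hsu, *Weyl algebras on Braverman–Kazhdan spaces*, arXiv:2606.01206.

[K] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Progr. Math. 140, Birkhäuser, 2002.

[LM] J. M. Landsberg and L. Manivel, *A universal dimension formula for complex simple Lie algebras*, Adv. Math. 201 (2006), 379–407.

[LS] T. Levasseur and J. T. Stafford, *Differential operators on some nilpotent orbits*, Represent. Theory 3 (1999), 457–473.

[VP] E. B. Vinberg and V. L. Popov, *On a class of quasihomogeneous affine varieties*, Math. USSR Izv. 6 (1972), 743–758.
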